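# Autoregressive sequences with restart: all limit laws and their exact weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Foss and Schulte studied the stationary law of a nearly unstable autoregressive sequence in $\mathbb R^d$ that restarts on entering a neighbourhood of the origin. Assuming that its mean and its cycle length converge, they expressed the limit law through those limits. We remove these assumptions and show that their skewed limits never occur for $d\ge2$: every limit is a mixture of a point mass and a fixed Gaussian law. For noise with a density and a smooth convex restart set, with coefficients bounded away from zero if $d\ge2$, we also compute the weights of the limit from the model data. This covers every dimension and every size of the restart set, and uses only second moments.

## 1. Introduction

### 1.1 The model

Let $\xi,\xi_1,\xi_2,\dots$ be i.i.d. in $\mathbb R^d$ with mean zero and finite, nonsingular covariance. After a linear change of variables, $\mathbb E\xi\xi^T=I$. Let $\alpha,\alpha_1,\alpha_2,\dots$ be i.i.d. positive variables, independent of the noise, whose law depends on a parameter $m$. Let $\beta=\beta_m$ and $\gamma=\gamma_m$ be positive numbers. Throughout, for a fixed $a>0$,

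$$1-\mathbb E\alpha\sim a/m,\qquad 1-\mathbb E\alpha^2\sim 2a/m,\qquad \beta\sim m^{-1/2}.\tag{1}$$

Let $A$ be a bounded Borel neighbourhood of $0$, and let $\pi_m$ be the stationary law of

$$Y_{t+1}=\alpha_{t+1}Y_t\mathbf 1\{Y_t\notin\gamma A\}+\beta\xi_{t+1}.$$

We measure distances in units of $\beta$. Put $r=r_m=\gamma/\beta$ and $D=rA$, and let

$$W_{t+1}=\alpha_{t+1}W_t+\xi_{t+1},\qquad S_{t+1}=S_t+\xi_{t+1},\qquad \tau=\min\{t\ge1:W_t\in D\}.$$

Under $\mathbb P_x$ both processes start at $x$, and $\mathbb P=\mathbb P_0$. The mean cycle length is $T=T_m=\mathbb E\tau$. Let $\Gamma$ be the centred Gaussian law with covariance $I/(2a)$. For $d=1$, let $\Gamma^\pm$ be $\Gamma$ conditioned on $\{\pm x>0\}$.

### 1.2 Previous results

The strongest result I know for this model is that of Foss and Schulte [1, Theorem 2.2]; numbering refers to the arXiv version. They assume that

- the means of $\pi_m$ converge to some $\mu$;
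- $T_m\to\hat\tau\in[1,\infty]$;
- if $\hat\tau<\infty$, then $\tau$ converges in probability to some $\tau_\infty$.

With $p=1-\mathbb E\tau_\infty/\hat\tau$, or $p=1$ if $\hat\tau=\infty$, they prove that $\pi_m$ converges weakly to a law with characteristic function

$$1-p+\Big(p+i\,\frac{\sqrt{2a}\,k\cdot\mu}{|k|}\int_0^{|k|/\sqrt{2a}}e^{t^2/2}dt\Big)e^{-|k|^2/(4a)}.\tag{2}$$

They do not determine $p$ and $\mu$ in general. They give sufficient conditions for $p=1$ and for $\mu=0$; for example, $m\gamma_m\to0$ implies $\mu=0$. For $d=1$ and $p=1$ they realise every admissible $\mu$. They give no example with $0<p<1$, and none with $d\ge2$ and $\mu\ne0$.

### 1.3 New results

Let $d_2$ be the quadratic Wasserstein distance. Convergence in $d_2$ means weak convergence together with convergence of second moments.

**Theorem 1 (classification).** Make only the assumptions of §1.1, and put $w_m=\min\{1,\mathbb E|W_\tau|^2/(dT_m)\}$.

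(a) If $d\ge2$, then $d_2\big(\pi_m,\;w_m\delta_0+(1-w_m)\Gamma\big)\to0$. In particular, the mean of $\pi_m$ always tends to $0$.

(b) If $d=1$, there are $w_m^\pm\ge0$ with $w_m+w_m^++w_m^-=1$ such that $d_2\big(\pi_m,\;w_m\delta_0+w_m^+\Gamma^++w_m^-\Gamma^-\big)\to0$.

(c) In every dimension, $\sqrt m\,\gamma_m\to0$ implies $\pi_m\to\Gamma$.

Every mixture in (a) and (b) occurs as a limit (§7). The condition in (c) cannot be weakened to $\sqrt m\,\gamma_m=O(1)$, by [1, Example (1.2)].

To compute the weights we need a regularity hypothesis.

**(H)** The noise $\xi$ has a density. The set $A$ is compact and convex with $C^\infty$ boundary (an interval if $d=1$). If $d\ge2$, then $\alpha\ge\alpha_*$ a.s. for a constant $\alpha_*\in(0,1)$.

After passing to a subsequence, $r_m\to\rho\in[0,\infty]$. Theorem 1(c) settles $\rho=0$. In the other cases we define a function $h_m$ as follows.

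*Case $0<\rho<\infty$.* Let $\theta=\min\{t\ge1:S_t\in\rho A\}$. Put $h_m=h$, and $h_m^\pm=h^\pm$ if $d=1$, where

$$\begin{aligned}
d=1:&\quad h=h^++h^-,\qquad h^\pm(x)=\lim_n\mathbb E_x[S_n^\pm;\theta>n];\\
d=2:&\quad h(x)=\pi^{-1}\lim_n\mathbb E_x[\log|S_n|;\theta>n];\\
d\ge3:&\quad h(x)=\mathbb P_x(\theta=\infty)\Big/\int_{\rho A}\mathbb P_y(\theta=\infty)\,dy .
\end{aligned}$$

Here $s^\pm=\max(\pm s,0)$. The proof shows that these quantities are well defined.

*Case $\rho=\infty$.* Let $g$ be the classical Green function of $A^c$ with pole at infinity. It is continuous, zero on $A$, and positive and harmonic outside $A$. We normalise it so that $\frac12\Delta g$ is a probability measure. For $d=1$ we take $g=\operatorname{dist}(\cdot,A)$. For $v\ne0$ and $y\ge0$ let

$$V_v(y)=y+\mathbb E(y+v\cdot S_\vartheta)^-,\qquad \vartheta=\min\{t\ge1:y+v\cdot S_t\le0\},$$

and let $V_0(y)=y$. For $x\notin D$ put

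$$h_m(x)=r^{1-d}\,V_{\nabla g(x/r)}\big(r\,g(x/r)\big),$$

and $h_m^\pm(x)=h_m(x)\mathbf 1\{\pm x>0\}$ if $d=1$.

In both cases set

$$N=\Big(\frac{\pi m}{a}\Big)^{d/2},\qquad \lambda_m=N\,\mathbb E[h_m(\xi);\xi\notin D],\qquad \lambda_m^\pm=N\,\mathbb E[h_m^\pm(\xi);\xi\notin D].$$

These numbers do not involve the autoregressive chain.

**Theorem 2 (exact weights).** Assume (H) and $r_m\to\rho\in(0,\infty]$. Then $T_m\sim1+\lambda_m$, and

$$d_2\Big(\pi_m,\frac{\delta_0+\lambda_m\Gamma}{1+\lambda_m}\Big)\to0\quad(d\ge2),\qquad
d_2\Big(\pi_m,\frac{\delta_0+\lambda_m^+\Gamma^++\lambda_m^-\Gamma^-}{1+\lambda_m}\Big)\to0\quad(d=1).$$

Thus $\pi_m$ converges if and only if these weights converge.

**Corollary 3 (sharp threshold).** Assume (H), and let $(\gamma_m)$ be arbitrary. Put $\ell_1(s)=s$, $\ell_2(s)=\log(1+s)$, and $\ell_d(s)=\min(s,1)$ for $d\ge3$. Let

$$I_m=m^{d/2}r^{2-d}\,\mathbb E\Big[\ell_d\Big(\frac{1+\operatorname{dist}(\xi,rA)}{r}\Big);\ \xi\notin rA\Big].$$

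Then $\pi_m\to\delta_0$ if and only if $I_m\to0$. All limit points are atomless if and only if $I_m\to\infty$. For $d\ge2$, this last condition is equivalent to $\pi_m\to\Gamma$.

**Origin of the ideas.** Passing to the limit in the stationary equation is the method of [1]. The contrast between $d=1$ and $d\ge2$ has an analogue for functional limits of locally perturbed random walks [2, 3, 4]. Our use of potential kernels follows Spitzer [5] and Port and Stone [6]. The overshoot correction $V$ is in the spirit of Siegmund [7].

**Conventions and quoted facts.** We always take $m$ large, and all statements also hold along subsequences. Constants $c,C$ do not depend on $m$. Write $\bar\alpha=\mathbb E\alpha$. By (1), $\mathbb E(\alpha-1)^2=o(1/m)$. We use three facts from [1].

- The stationary law is $\pi_m=T^{-1}\mathbb E\sum_{t=1}^\tau\delta_{\beta W_t}$ (Proposition 2.1).
- For fixed $m$, from any bounded set $W$ reaches any given ball about $0$ within a bounded time with probability bounded below (Lemma A.1). With the drift identity $\mathbb E_x|W_1|^2=\mathbb E\alpha^2\,|x|^2+d$, this gives $\mathbb E_x\tau<\infty$ for all $x$.
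- $W_t$ converges in law to a stationary law $\nu=\nu_m$, whose image under $x\mapsto\beta x$ tends to $\Gamma$ (Proposition 2.5 and the paragraph before it).

Since $\sup_t\mathbb E_x|W_t|^2<\infty$, we have $\mathbb E_x\psi(W_{\tau\wedge n})\to\mathbb E_x\psi(W_\tau)$ for Lipschitz $\psi$. This justifies our uses of Dynkin's formula at time $\tau$.

## 2. Proof of Theorem 1

Let $Y$ have law $\pi_m$, and put $Y'=Y\mathbf 1\{Y\notin\gamma A\}$ and $Z=W_\tau$. The second moment of $Y$ is finite [1, Proposition 2.1]. Stationarity then gives $\mathbb E|Y|^2\le d\beta^2/(1-\mathbb E\alpha^2)\le C$.

If $\tau=1$ then $Z=\xi_1$. Otherwise $|\xi_1|\ge cr$ and $|Z|\le Cr$. Hence

$$|Z|\le C|\xi_1|.\tag{3}$$

**The limiting equation.** Let $f\in C^3$ have bounded second and third derivatives, and put $\mathcal Lf=\frac12\Delta f-a\,x\cdot\nabla f$. Stationarity and the cycle formula give

$$\mathbb E[f(\alpha Y'+\beta\xi)-f(Y')]=\mathbb E[f(Y)-f(Y')]=T^{-1}\mathbb E[f(\beta Z)-f(0)].$$

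The increment $J=(\alpha-1)Y'+\beta\xi$ satisfies $\sqrt m\,J-\xi\to0$ in $L^2$. So the Taylor remainder on the left, which is at most $C\,\mathbb E[|J|^2\min(1,|J|)]$, is $o(1/m)$. By (3) the same holds on the right. Multiplying by $m$ gives

$$\int\mathcal Lf\,d\pi_m=b_m\cdot\nabla f(0)+\tfrac12\operatorname{tr}\big(\Xi_m\nabla^2f(0)\big)+o(1),\tag{4}$$

where $b_m=m\beta\,\mathbb EZ/T$ and $\Xi_m=\mathbb EZZ^T/T$. The matrices $\Xi_m$ are bounded by (3). Taking $f$ linear shows that $b_m$ is bounded.

Take any subsequence along which $\pi_m\to\pi_\infty$ weakly, $b_m\to b$ and $\Xi_m\to\Xi$. Then (4) passes to the limit for $f\in C_c^\infty$ and for $f=e^{ik\cdot x}$. Write $\pi_\infty=w\delta_0+\pi'$ with $\pi'(\{0\})=0$.

**The atom.** Apply the limiting equation to $\varepsilon^2f(\cdot/\varepsilon)$ with $f\in C_c^\infty$, and let $\varepsilon\to0$. Bounded convergence gives $w\Delta f(0)=\operatorname{tr}(\Xi\nabla^2f(0))$. Thus $\Xi=wI$ and $w_m\to w$, and the equation reduces to

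$$\int\mathcal Lf\,d\pi'=b\cdot\nabla f(0).\tag{5}$$

We note a uniqueness fact. Suppose a finite signed measure with finite first moment annihilates all the functions $\mathcal Le^{ik\cdot x}$. Its Fourier transform $\psi$ satisfies $\frac12|k|^2\psi+a\,k\cdot\nabla\psi=0$. Solving along rays shows that the measure is a multiple of $\Gamma$.

**Dimension $d\ge2$.** The reflection $\check\pi'$ of $\pi'$ through $0$ satisfies (5) with $-b$ in place of $b$. Hence $\pi'+\check\pi'=2(1-w)\Gamma$. Since $\check\pi'\ge0$, we get $\pi'\le2\Gamma$.

Now apply (5) to $\varepsilon f(\cdot/\varepsilon)$ with $f\in C_c^\infty$. The integrand is $O(1/\varepsilon)$ and is supported in a ball of radius $O(\varepsilon)$. So $|b\cdot\nabla f(0)|\le C\varepsilon^{d-1}$. Therefore $b=0$ and $\pi'=(1-w)\Gamma$.

**Dimension $d=1$.** Integration by parts gives $\int\mathcal Lf\,d\Gamma^\pm=\mp\sqrt{a/\pi}\,f'(0)$. By uniqueness, $\pi'=w^+\Gamma^++w^-\Gamma^-$, where $w^++w^-=1-w$ and $w^+-w^-=-b\sqrt{\pi/a}$. Both weights are nonnegative because $\pi'\ge0$.

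In all dimensions, (4) with $f=|x|^2$ gives $\mathbb E|Y|^2\to(1-w)d/(2a)$, which is the second moment of $\pi_\infty$. So the convergence holds in $d_2$. Every subsequence has a further subsequence of this kind, which proves (a) and (b). In (b), choose $w_m^\pm$ to minimise the distance.

**Part (c).** Here $r\to0$ and $|Z|\le Cr$, so $w=0$. Jensen's inequality on $\{Y\notin\gamma A\}$, together with $\mathbb P(Y\in\gamma A)=1/T$, gives

$$\mathbb E|Y'|+\beta\,\mathbb E|Z|/T=\mathbb E|\alpha Y'+\beta\xi|\ge\bar\alpha\,\mathbb E|Y'|+\beta\,\mathbb E|\xi|/T .$$

Thus $\beta/T\le C/m$, and so $|b_m|\le Cr\to0$. Hence $\pi_\infty=\Gamma$. ∎

**Remark.** For $d\ge2$ and $\mu\ne0$, (2) is not a characteristic function at all. If it were, its real part would force the mass away from $0$ to be dominated by $2\Gamma$, and so to have a density in $L^2$. But its imaginary part decays like $2a\,k\cdot\mu/|k|^2$, which is not square integrable at infinity. This does not contradict the theorem of [1]. It shows that its hypotheses cannot hold with such a $\mu$.

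## 3. Reduction of Theorem 2

Assume (H) from now on. Define

$$H(x)=\mathbb E_x\tau\quad(d\ge2),\qquad H^\pm(x)=N(1-\bar\alpha)\,\mathbb E_x\sum_{t=0}^{\tau-1}W_t^\pm\quad(d=1).$$

To treat both cases together, put $\chi\equiv1$ if $d\ge2$. If $d=1$, fix a sign and write $H=H^\pm$ and $\chi(x)=\mathbf 1\{\pm x>0\}$.

**Lemma 4.** Suppose that $\mathbb P(\xi\notin D)\to0$ or $\lambda_m\to\infty$. Suppose also that (for both signs if $d=1$)

$$\mathbb E[H(\xi);\xi\notin D]=N\,\mathbb E[h_m(\xi)\chi(\xi);\xi\notin D]+o(1+\lambda_m).\tag{6}$$

Then the conclusions of Theorem 2 hold.

*Proof.* By (3) and the first assumption, $\mathbb E|Z|^2/d=1+o(1+\lambda_m)$. If $d\ge2$, the left side of (6) is $T-1$, and Theorem 1(a) finishes the proof.

If $d=1$, Theorem 1(b) and the cycle formula give

$$w_m^\pm=\sqrt{\pi a}\;\mathbb E(Y')^\pm+o(1)=\frac{\sqrt{\pi a}\,\beta}{N(1-\bar\alpha)}\cdot\frac{\mathbb E[H^\pm(\xi);\xi\notin D]}{T}+o(1).$$

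The first fraction tends to $1$. Since $w_m+w_m^++w_m^-=1$, we obtain $T\sim1+\lambda_m$, and then the stated weights. ∎

## 4. Identities for $H$

### 4.1 Dimension one

Let $\Lambda(w)=\mathbb E(w+\xi)^+-w^+=\mathbb E(w+\xi)^--w^-$. Then $0\le\Lambda(w)\le\mathbb E(|\xi|-|w|)^+$. Dynkin's formula gives

$$H^\pm(x)/N=x^\pm-\mathbb E_xW_\tau^\pm+L(x),\qquad L(x)=\mathbb E_x\sum_{t<\tau}\Lambda(\alpha_{t+1}W_t)<\infty.\tag{7}$$

For $j\in\mathbb Z$ let $\psi(w)=\sqrt{1+(w-j)^2}$. Convexity gives

$$\mathbb E\psi(w+\xi)\ge\psi(w)+c\mathbf 1_{[j,j+1)}(w),\qquad \mathbb E\psi(\alpha w)\ge\psi(w)-(1-\bar\alpha)|w|.$$

Dynkin's formula and (7) now yield

$$c\,\mathbb E_x\#\{t<\tau:\alpha_{t+1}W_t\in[j,j+1)\}\le\mathbb E_x|W_\tau-x|+\frac{H^+(x)+H^-(x)}N\le2|x|+2L(x).$$

Since $\mathbb E\xi^2<\infty$, we have $\sum_j\sup_{[j,j+1)}\Lambda<\infty$. So there are $\varepsilon_K\to0$, independent of $m$ and $x$, such that

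$$\mathbb E_x\sum_{t<\tau}\Lambda(\alpha_{t+1}W_t)\mathbf 1\{|\alpha_{t+1}W_t|>K\}\le\varepsilon_K\big(|x|+L(x)\big).\tag{8}$$

The remaining terms of the sum defining $L$ add up to at most $C\mathcal N_K$, where $\mathcal N_K=\#\{t<\tau:|\alpha_{t+1}W_t|\le K\}$.

### 4.2 Dimension at least two

Let $P$ be the transition operator of $W$, and let $Q_s$ be the semigroup of standard Brownian motion.

**Lemma 5.** Let $F\in C_c^\infty$, let $1\le R=R_m=o(\sqrt m)$, and put $f=F(\cdot/R)$.

(i) $\|\nabla P^nf\|_\infty\le CR^{-1}(1+n/R^2)^{-(d+1)/2}$ for all $n\ge0$.

(ii) $\nu f=R^dN^{-1}\big(\int F+o(1)\big)$.

(iii) If $R\to\infty$ and $0\le s=s_m=o(m/R^2)$, then
$$\sup_z\big|P^{\lfloor R^2s\rfloor}f(Rz)-Q_sF(z)\big|=o\big((1+s)^{-d/2}\big).$$

*Proof.* Let $\varphi$ be the characteristic function of $\xi$. Put $\Pi_n=\alpha_1\cdots\alpha_n$ and $\phi_n(k)=\prod_{0\le j<n}\varphi(\Pi_jk)$. Write $F(z)=\int\hat F(k)e^{ik\cdot z}dk$. Reversing the order of the first $n$ pairs $(\alpha_t,\xi_t)$ gives

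$$P^nf(Rz)=\mathbb E\int\hat F(k)\,e^{i\Pi_nk\cdot z}\,\phi_n(k/R)\,dk.\tag{9}$$

The martingale $\Pi_n/\bar\alpha^n$ has variance $O(n/m)$ for $n\le m$. Kolmogorov's inequality has two consequences. First, $\max_{j\le n}|\Pi_j-1|\to0$ in probability if $n=o(m)$. Second, $\zeta_1=\min\{n:\Pi_n<1/2\}$ satisfies $\mathbb P(\zeta_1\le n)\le Cn/m$ for all $n$. Hence $\mathbb Ee^{-t\zeta_1}\le C/(mt)$ for $t>0$.

Let $\zeta_{q+1}=\min\{n>\zeta_q:\Pi_n<\Pi_{\zeta_q}/2\}$. Then $\zeta_q$ is a sum of $q$ independent copies of $\zeta_1$, and $\Pi_n\ge(\alpha_*/2)^q$ for $n\le\zeta_q$.

Since $\xi$ has a density, $|\varphi(k)|\le e^{-c[k]}$, where $[k]=\min(1,|k|^2)$. Thus

$$\mathbb E|\phi_n(k)|^2\le\mathbb Ee^{-c_q(n\wedge\zeta_q)[k]}\le C_q\big(1+(n\wedge m)[k]\big)^{-q}.$$

Together with the rapid decay of $\hat F$, this gives, for all $q$ and all $n\le\infty$,

$$|\hat F(k)|\,\big(\mathbb E|\phi_n(k/R)|^2\big)^{1/2}\le C_q\Big(1+\Big(1+\frac{n\wedge m}{R^2}\Big)|k|^2\Big)^{-q}.\tag{10}$$

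(i) For $n\le m$, differentiate (9) and use Cauchy–Schwarz, $\mathbb E\Pi_n^2\le1$ and (10). For $n>m$, use $\|\nabla P^nf\|_\infty\le\bar\alpha^{\,n-m}\|\nabla P^mf\|_\infty$ and $\bar\alpha^{\,n-m}\le C(m/n)^{(d+1)/2}$.

(ii) We have $\nu f=\int\hat F(k)\,\mathbb E\phi_\infty(k/R)\,dk$. Substitute $k=R\omega/\sqrt m$. The Gaussian limit of $\nu$ says that $\mathbb E\phi_\infty(\omega/\sqrt m)\to e^{-|\omega|^2/(4a)}$. By (10) and dominated convergence,

$$(\sqrt m/R)^d\,\nu f\to(4\pi a)^{d/2}\hat F(0)=(a/\pi)^{d/2}\int F.$$

(iii) Put $n=\lfloor R^2s\rfloor$ and substitute $k=\omega/\sqrt{1+s}$ in (9). For fixed $\omega$, we have $\phi_n(k/R)-e^{-s|k|^2/2}\to0$ in probability. This follows from $\max_{j\le n}|\Pi_j-1|\to0$ and $\log\varphi(k)\sim-|k|^2/2$ at $0$. By (10), uniformly in $z$,

$$P^nf(Rz)=\mathbb E\,Q_sF(\Pi_nz)+o\big((1+s)^{-d/2}\big).$$

Both $Q_sF(z)$ and $z\cdot\nabla Q_sF(z)$ are $O((1+s)^{-d/2})$, uniformly in $z$. Hence

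$$|Q_sF(\Pi_nz)-Q_sF(z)|\le C(1+s)^{-d/2}\min(1,|\log\Pi_n|),$$

and (iii) follows. ∎

By (i), the function $u(x)=\sum_{n\ge0}\big(P^nf(0)-P^nf(x)\big)$ is Lipschitz with constant $CR$. Telescoping gives $Pu-u=f-\nu f$. Dynkin's formula therefore gives

$$\nu f\cdot H(x)=\mathbb E_x\sum_{t<\tau}f(W_t)+u(x)-\mathbb E_xu(W_\tau).\tag{11}$$

## 5. Proof of Theorem 2 for $\rho=\infty$

Until §5.4 we assume that $r\to\infty$ and $r=o(\sqrt m)$.

### 5.1 An estimate at scale $r$

**Lemma 6.** For every $\varepsilon>0$ there is $C_\varepsilon$ such that, for all large $m$ and all $x\notin D$,

$$\big|H(x)-Nr^{2-d}g(x/r)\chi(x)\big|\le\varepsilon Nr^{2-d}\big(1+g(x/r)\big)+C_\varepsilon|x|^2.\tag{12}$$

*Proof for $d=1$.* Before time $\tau$ we have $|W_t|\ge cr$. So (7) gives $\mathbb E_x\tau\le Cm(|x|+L(x))/r$. Also, for fixed $K$ and large $m$,

$$\mathbb E_x\mathcal N_K\le\mathbb P(\alpha\le\tfrac12)\,\mathbb E_x\tau=o(1/m)\,\mathbb E_x\tau.$$

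With (8), this shows that $L(x)=o(|x|)$ uniformly in $x\notin D$.

By (7), it remains to show that $\mathbb E_x|W_\tau-x^*|=o(|x|)$ uniformly, where $x^*$ is the endpoint of $D$ nearest to $x$. This is trivial along sequences with $|x|/r\to\infty$.

Suppose $|x|=O(r)$. We have $W_t-S_t=\sum_{j<t}(\alpha_{j+1}-1)W_j$, and $\mathbb E_xW_j^2=O(r^2)$ for $j\le Kr^2$. Up to time $Kr^2$, the drift part of this sum is $O(r^3/m)$ in $L^1$, and its martingale part has variance $o(r^4/m)$. Hence $\max_{t\le Kr^2}|W_t-S_t|/r\to0$ in probability.

By Donsker's theorem, with probability close to $1$ for large $K$, the process $W$ passes $x^*$ by time $Kr^2$ using only steps of size $o(r)$. Thus $(W_\tau-x^*)/r\to0$ in probability. This variable is bounded, so it also tends to $0$ in $L^1$.

*Proof for $d\ge2$.* We use standard properties of $g$. It is smooth up to $\partial A$ from outside, and $\nabla g\neq0$ there by Hopf's lemma. At infinity, $|\nabla g|=O(|z|^{1-d})$ and $|\nabla^2g|=O(|z|^{-d})$. Moreover $g\sim\pi^{-1}\log|z|$ if $d=2$, and $g$ has a finite positive limit if $d\ge3$.

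Mollify $z\mapsto t^{d-2}g(tz)$, with $t>1$ close to $1$. This gives a smooth $G$ with $\sup|G-g|\le\varepsilon$, such that $F=\frac12\Delta G$ has compact support in the interior of $A$ and $\int F=1$. We have $\int_0^tQ_sF\,ds=Q_tG-G$, and $\nabla G$ vanishes at infinity. Hence

$$\int_0^\infty\big(Q_sF(0)-Q_sF(z)\big)ds=G(z)-G(0).$$

Take $R=r$ in Lemma 5, and put $E_s(z)=P^{\lfloor r^2s\rfloor}f(rz)-Q_sF(z)$. Then

$$r^{-2}u(rz)-G(z)+G(0)=\int_0^\infty\big(E_s(0)-E_s(z)\big)ds.$$

By (i) and the same bound for $Q_s$, the integrand is at most $C|z|(1+s)^{-(d+1)/2}$ in absolute value. By (iii), for any $\varepsilon'\in(0,1)$ there is $\delta>0$ such that, for large $m$, it is also at most $\varepsilon'(1+s)^{-d/2}$ whenever $s\le\delta m/r^2$.

The integral over $s\le\delta m/r^2$ is therefore $O(\varepsilon')$ if $d\ge3$. If $d=2$, splitting it at $1+s=((2+|z|)/\varepsilon')^2$ gives the bound $C\sqrt{\varepsilon'}\log(2+|z|)$. The remaining integral is at most $C_\delta|z|(r/\sqrt m)^{d-1}$. Choosing $\varepsilon'$ small, we get

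$$|r^{-2}u(rz)-g(z)|\le3\varepsilon\big(1+g(z)\big)+C_\varepsilon|z|(r/\sqrt m)^{d-1}\qquad(z\in\mathbb R^d).$$

Insert this into (11). The sum there vanishes because $f=0$ outside $D$. Also $g(W_\tau/r)=0$ and $\nu f\sim r^d/N$. The last error term contributes at most $C_\varepsilon\sqrt m\,|x|\le\varepsilon m+C_\varepsilon'|x|^2$, and $m\le CNr^{2-d}$. This proves (12). ∎

The estimate (12) is too crude close to $\partial D$, which is where light-tailed noise lands. We now treat that region.

### 5.2 An overshoot lemma

**Lemma 7.** Let $(M_t)$ be a real process adapted to $(\mathcal F_t)$, with $M_0=y\in[0,R)$ and $R\ge1$. Put $\sigma=\min\{t\ge1:M_t\notin(0,R)\}$ and $B=\mathbb EM_\sigma^+$. Suppose that on $\{t<\sigma\}$ the increment $X=M_{t+1}-M_t$ satisfies

$$|X|\le\eta_{t+1},\qquad|\mathbb E[X\mid\mathcal F_t]|\le b,\qquad\mathbb P(X\ge c\mid\mathcal F_t)\ge c .$$

Here $c\in(0,1]$, $bR\le c^3/16$, and $\eta_{t+1}$ is independent of $\mathcal F_t$ and distributed as some $\eta\in L^2$. Then, for $K\ge1$ and with $C$ depending only on $c$,

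$$\mathbb E\sigma\le CRB,\qquad|B-y-\mathbb EM_\sigma^-|\le CbRB,\qquad\mathbb E(M_\sigma^--K)^+\le CB\,\mathbb E[\eta^2;\eta>K].\tag{13}$$

*Proof.* A run of $\lceil R/c\rceil$ increments that are all at least $c$ forces an exit. So $\mathbb E\sigma<\infty$, and hence $B<\infty$.

For integers $0\le j<R$, let $n_j=\mathbb E\#\{t<\sigma:M_t\in[j,j+1)\}$. Let $\psi\in C^1$ vanish on $(-\infty,j]$ and satisfy $\psi''=\mathbf 1_{[j,j+2]}$. Then $0\le\psi'\le2$ and $0\le\psi(s)\le2s^+$. Summing the conditional increments of $\psi(M_t)$ gives

$$\tfrac12c^3n_j\le2B+2b\,\mathbb E\sigma.$$

There are at most $2R$ values of $j$, so summing gives $\mathbb E\sigma\le16RB/c^3$. It follows that $n_j\le CB$.

The second inequality follows from $|\mathbb EM_\sigma-y|\le b\,\mathbb E\sigma$. Finally,

$$\mathbb E(M_\sigma^--K)^+\le\sum_jn_j\,\mathbb E(\eta-j-K)^+\le CB\,\mathbb E[\eta^2;\eta>K].\qquad∎$$

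By compactness, there is $c>0$ with $\mathbb P(v\cdot\xi\ge c)\ge c$ for all unit vectors $v$. Apply Lemma 7 to $y+v\cdot S_t$ with $b=0$. It gives

$$y\le B\le y+K+CB\,\mathbb E[|\xi|^2;|\xi|>K],$$

and $B\uparrow V_v(y)$ as $R\to\infty$. So $V$ is finite. By (13), the overshoots are uniformly integrable for unit $v$ and bounded $y$. They are also a.s. continuous at each $(v,y)$, because $y+v\cdot S_t\ne0$ a.s. for $t\ge1$. Using $V_{sv}(sy)=sV_v(y)$ for $s>0$, we conclude:

**(V)** $V_v(y)$ is positive and continuous on $\{v\ne0,\ y\ge0\}$, and $V_v(y)\asymp|v|+y$. Moreover $V_v(y)/y\to1$ as $y\to\infty$, uniformly for bounded $v$.

### 5.3 The boundary layer

**Lemma 8.** If $x=x_m\notin D$ and $g(x/r)\to0$, then $H(x)=Nh_m(x)\big(\chi(x)+o(1)\big)$.

*Proof.* Extend $g|_{A^c}$ to a $C^2$ function $\tilde g$ on $\mathbb R^d$ that is negative in the interior of $A$ and has bounded first and second derivatives. For small $\delta>0$, the set $\{0\le\tilde g\le\delta\}$ is compact and $|\nabla\tilde g|\ge c$ on it. Fix such a $\delta$. We apply Lemma 7 to

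$$M_t=r\tilde g(W_t/r),\qquad R=\delta r.$$

*Step 1: the hypotheses.* For $t<\sigma$ we have $|W_t|\le Cr$. So the increments of both $W$ and $M$ are bounded by

$$\eta_{t+1}=C\big(|\xi_{t+1}|+r|\alpha_{t+1}-1|\big).$$

Since $r(\alpha-1)\to0$ in $L^2$, the variables $\eta^2$ are uniformly integrable in $m$. Taylor's formula gives

$$M_{t+1}-M_t=\nabla\tilde g(W_t/r)\cdot\big(\xi_{t+1}+(\alpha_{t+1}-1)W_t\big)+O(\eta_{t+1}^2/r).$$

Thus the hypotheses hold with $b=C(r/m+1/r)\le C/r$, once $\delta$ is small and $m$ is large. In particular $bR\le C\delta$. The constants here do not depend on $\delta$.

*Step 2: the value of $B$.* Put $y_m=rg(x/r)$ and $v_m=\nabla g(x/r)$. We claim that

$$B=\big(1+O(\delta)+o(1)\big)V_{v_m}(y_m).\tag{14}$$

We may assume that $v_m\to v\ne0$ and $y_m\to y\in[0,\infty]$. If $y=\infty$, then (13) with $K$ large gives $B/y_m=1+O(\delta)+o(1)$, and (V) applies.

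If $y<\infty$, then (13) shows that $B$ is bounded and that $M_\sigma^-$ is uniformly integrable. For each fixed $t\ge1$, $M_t$ converges in probability to $y+v\cdot(\xi_1+\dots+\xi_t)$, which is a.s. nonzero. This limiting walk a.s. becomes negative. Hence $\mathbb EM_\sigma^-\to V_v(y)-y$, and (14) follows from (13) and (V).

*Step 3: the Markov property at $\sigma$.* We have $\sigma\le\tau$. On $\{\sigma<\tau\}$ we have $g(W_\sigma/r)=M_\sigma/r\ge\delta$, so $\mathbb P_x(\sigma<\tau)\le B/(\delta r)$. Also

$$H(x)=\mathbb E_x[H(W_\sigma);\sigma<\tau]+O(\mathbb E_x\sigma).$$

By (13), $\mathbb E_x\sigma\le CrB$. Consequently

$$\mathbb E_x[|W_\sigma|^2;\sigma<\tau]\le Cr^2\,\mathbb P_x(\sigma<\tau)+2\,\mathbb E_x\sigma\,\mathbb E\eta^2\le C_\delta\,rB.$$

Since $r=o(Nr^{1-d})$, Lemma 6 with arbitrarily small $\varepsilon$ gives

$$H(x)=Nr^{1-d}\big(\mathbb E_x[M_\sigma^+\chi(W_\sigma)]+o(B)\big).$$

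If $d=1$, $\sigma<\tau$ and $\chi(W_\sigma)\ne\chi(x)$, then some step jumped across $D$. On that event $\max_{t\le\sigma}\eta_t\ge cr$ and $M_\sigma^+\le C\max_{t\le\sigma}\eta_t$. Its contribution is therefore at most $C\,\mathbb E_x\sigma\,\mathbb E[\eta;\eta\ge cr]=o(B)$.

So in every dimension $H(x)=Nr^{1-d}B\,(\chi(x)+o(1))$. Use (14) and let $\delta\to0$. ∎

### 5.4 Conclusion for $\rho=\infty$

Let $\varepsilon>0$. We claim that, for large $m$ and all $x\notin D$,

$$|H(x)-Nh_m(x)\chi(x)|\le\varepsilon Nh_m(x)+C_\varepsilon|x|^2.\tag{15}$$

By Lemma 8, there is $\delta'>0$ such that this holds where $g(x/r)\le\delta'$. Where $g(x/r)>\delta'$, property (V) gives $h_m(x)\sim r^{2-d}g(x/r)$ uniformly, so (15) follows from Lemma 6.

Integrate (15) against the law of $\xi$. Since $\mathbb E[|\xi|^2;\xi\notin D]\to0$, we obtain (6). Also $\mathbb P(\xi\notin D)\to0$. Lemma 4 now proves Theorem 2 when $r=o(\sqrt m)$.

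By passing to subsequences, it only remains to treat $r\ge c\sqrt m$. For any $r\ge1$, property (V) gives

$$\lambda_m\le C(\sqrt m/r)^d\,\mathbb E[|\xi|^2;|\xi|\ge cr].$$

So $\lambda_m\to0$. The right side tends to $0$ for $r=\varepsilon\sqrt m$ with any fixed $\varepsilon>0$. It therefore also tends to $0$ for some $r'_m\to\infty$ with $r_m'=o(\sqrt m)$. By the case already proved, the mean cycle length for the set $r'A$ tends to $1$. Since $r'A\subset D$, we get $T\to1$. By (3), $w_m\to1$, as required.

## 6. Proof of Theorem 2 for $0<\rho<\infty$

**Lemma 9.** If $x_m\to x$, then $H(x_m)/N\to h(x)$ for $d\ge2$, and $H^\pm(x_m)/N\to h^\pm(x)$ for $d=1$. Moreover $H(x)\le CN(1+|x|)$ for all $x$.

*Proof.* Run $W$ from $x_m$ and $S$ from $x$ with the same noise. Then $W_t\to S_t$ in probability for each $t$, and $S_t\notin\partial(\rho A)$ a.s. for $t\ge1$. If $d\le2$, then $S$ a.s. visits every nonempty open set, by the Chung–Fuchs theorem and the existence of a density. In that case $\mathbb P(\tau=\theta)\to1$ and $W_\tau\to S_\theta$ in probability.

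*Dimension one.* Fix $K$. By recurrence and compactness, there is $n$ such that, from any point of $[-K,K]$, the walk enters the interior of $\frac\rho2A$ within $n$ steps with probability at least $3/4$. So for large $m$, each visit counted by $\mathcal N_K$ is followed by entry into $D$ within $n$ steps with conditional probability at least $1/2$. Hence $\mathcal N_K$ has geometric tails, uniformly in the starting point and in large $m$.

Now (8) gives $L(x)\le C(1+|x|)$. It also shows that the sums defining $L(x_m)$ are uniformly integrable. Passing to the limit in (7),

$$H^\pm(x_m)/N\to x^\pm-\mathbb E_xS_\theta^\pm+\mathbb E_x\sum_{t<\theta}\Lambda(S_t).$$

By Dynkin's formula for $S^\pm$ at time $\theta\wedge n$, this limit is $h^\pm(x)$. In particular $h(x)\ge|x|-C$.

*Dimension at least two.* Use Lemma 5 with $R=1$. Choosing $f$ supported in $\frac\rho2A$ with $\int f=1$ in (11) gives $H(x)\le CN(1+|x|)$. For any $f\in C_c^\infty$, part (i) and dominated convergence give $u\to u_\infty$ locally uniformly, where

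$$u_\infty(x)=\sum_{n\ge0}\big(\mathbb E_0f(S_n)-\mathbb E_xf(S_n)\big)=\int\hat f(k)\,\frac{1-e^{ik\cdot x}}{1-\varphi(k)}\,dk.$$

*Dimension two.* Take $f$ supported in $\frac\rho2A$ with $\int f=1$. By (11),

$$H(x_m)/N\to f(x)+u_\infty(x)-\mathbb E_xu_\infty(S_\theta)=\lim_n\mathbb E_x[u_\infty(S_n);\theta>n].$$

The equality is Dynkin's formula, since $\mathbb Eu_\infty(\cdot+\xi)-u_\infty=f$.

As $k\to0$, we have $\hat f(k)/(1-\varphi(k))\sim(2\pi^2|k|^2)^{-1}$. For fixed $\delta>0$, as $|x|\to\infty$,

$$\int_{|k|<\delta}\frac{1-e^{ik\cdot x}}{|k|^2}dk\sim2\pi\log|x|,\qquad\int_{|k|<\delta}\frac{|1-e^{ik\cdot x}|}{|k|^2}dk\le C\log|x|.$$

Hence $u_\infty(x)\sim\pi^{-1}\log|x|$. Since $\mathbb P_x(\theta>n)\to0$, the limit above is $h(x)$. Also $h(x)\sim\pi^{-1}\log|x|$ at infinity.

*Dimension at least three.* Let $\mathcal Gf(y)=\sum_{t\ge1}\mathbb E_yf(S_t)$. The function $1/(1-|\varphi|)$ is locally integrable. So for $f\in C_c^\infty$, the function $\mathcal Gf$ is continuous and vanishes at infinity. In particular $S$ is transient, and since $\xi$ has a density, $\mathcal G$ is convolution with a locally integrable function. As $u_\infty=\text{const}-f-\mathcal Gf$, identity (11) becomes

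$$\nu f\cdot H(x_m)=\mathbb E_{x_m}\Big[\sum_{t=1}^\tau f(W_t)+\mathcal Gf(W_\tau)\Big]-\mathcal Gf(x)+o(1).\tag{16}$$

The function $e(y)=\mathbb P_y(\theta=\infty)$ is continuous, being the convolution of a bounded function with a density. Decomposing at the last visit to $\rho A$ gives $\mathcal G(e\mathbf 1_{\rho A})=1-e$. It follows that $\int_{\rho A}e>0$ and that $e\to1$ at infinity.

Given $\varepsilon>0$, choose $f_\pm\in C_c^\infty$ with $f_-\le e\mathbf 1_D\le f_+$ for all large $m$. They can be taken uniformly bounded, supported in a fixed ball, and arbitrarily close to $e\mathbf 1_{\rho A}$ in $L^1$. So we may also require $|\mathcal Gf_\pm-(1-e)|\le\varepsilon$ on $2\rho A\cup\{x\}$.

The sum in (16) is at least $e(W_\tau)$ for $f_+$, and at most $e(W_\tau)$ for $f_-$. Therefore

$$\nu f_+\cdot H(x_m)\ge e(x)-2\varepsilon-o(1),\qquad\nu f_-\cdot H(x_m)\le e(x)+2\varepsilon+o(1).$$

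Lemma 5(ii) now gives $H(x_m)/N\to e(x)/\int_{\rho A}e=h(x)$. ∎

Lemma 9 holds for every convergent sequence $x_m$. Hence the limits are continuous and the convergence is locally uniform. The proof also showed that $h(x)>0$ for large $|x|$.

In fact $h(x)>0$ for every $x$ outside the interior of $\rho A$. By convexity, there is a unit vector $v$ with $v\cdot x\ge\max_{y\in\rho A}v\cdot y$. With positive probability the first $n$ steps all satisfy $v\cdot\xi_t\ge c$. On this event $\theta>n$, and $S_n$ is far from $0$ if $n$ is large. The Markov property and Fatou's lemma give $h(x)\ge\mathbb E_x[h(S_n);\theta>n]>0$.

There are now two cases.

- If $\mathbb P(\xi\notin\rho A)>0$, then $\lambda_m\asymp N\to\infty$. Lemma 9 and dominated convergence give (6).
- If $\xi\in\rho A$ a.s., then $\mathbb P(\xi\notin D)\to0$. On $\{\xi\notin D\}$, the point $\xi$ lies in a shrinking neighbourhood of $\partial(\rho A)$, where $h\ge c$. Locally uniform convergence gives (6).

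Lemma 4 completes the proof of Theorem 2. ∎

## 7. The threshold and examples

**Proof of Corollary 3.** It suffices to consider subsequences with $r_m\to\rho$. If $\rho=0$, then $I_m\to\infty$, and $\pi_m\to\Gamma$ by Theorem 1(c).

If $0<\rho<\infty$, then §6 gives $h(x)\asymp\ell_d(1+|x|)$ outside $D$. If $\rho=\infty$, then (V) gives

$$h_m(rz)\asymp r^{2-d}\big(g(z)+|\nabla g(z)|/r\big).$$

Here $g(z)\asymp\ell_d(\operatorname{dist}(z,A))$, and $|\nabla g|$ is bounded and is of order $1$ near $\partial A$. In both cases $\lambda_m\asymp I_m$, so Theorem 2 applies. ∎

In the examples, (H) holds, $A$ is the closed unit ball and $r\to\infty$. Let $s_d$ be the area of the unit sphere, with $s_1=2$. Then $g(z)=\frac2{s_d}\int_1^{|z|}t^{1-d}dt$ for $|z|\ge1$.

**Gaussian noise.** Let $\xi$ be standard normal. Then

$$\mathbb P(|\xi|>r)\sim s_d(2\pi)^{-d/2}r^{d-2}e^{-r^2/2},\qquad\mathbb E\big[|\xi|-r\,\big|\,|\xi|>r\big]\to0.$$

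Spitzer's formula for the mean ladder height [8, §XVIII.5] gives $V_v(0)=|v|/\sqrt2$. By (V),

$$\lambda_m\sim\sqrt2\,\Big(\frac m{2a}\Big)^{d/2}\frac{e^{-r^2/2}}r.$$

Suppose that $r_m^2=d\log\frac m{2a}-\log\log m+x+o(1)$ for some $x\in\mathbb R$. Then, in every dimension,

$$\pi_m\to w\delta_0+(1-w)\Gamma,\qquad w=\frac1{1+\sqrt{2/d}\;e^{-x/2}}.$$

So the transition from $\Gamma$ to $\delta_0$ has a logistic profile.

**Power tails.** Let $\mathbb P(|\xi|>t)\sim c_0t^{-\kappa}$ with $\kappa>2$. By (V),

$$\lambda_m\sim Nr^{2-d}\,\mathbb Eg(\xi/r)\sim\frac{2c_0}{s_d(\kappa+d-2)}\Big(\frac{\pi m}a\Big)^{d/2}r^{2-d-\kappa}.$$

The critical size is $r_m\asymp m^{d/(2(\kappa+d-2))}$. By choosing $r_m$, we can make $\lambda_m$ tend to any value in $[0,\infty]$.

If $d=1$ and $\mathbb P(\xi>t)/\mathbb P(|\xi|>t)\to q$, the same computation gives $\lambda_m^+/\lambda_m\to q$. Any $q\in[0,1]$ is possible.

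Together with Theorem 1, this identifies the set of all possible limit laws of the model. It is the convex hull of $\{\delta_0,\Gamma^+,\Gamma^-\}$ for $d=1$, and the segment from $\delta_0$ to $\Gamma$ for $d\ge2$.

## References

1. S. Foss and M. Schulte, Non-standard limits for a family of autoregressive stochastic sequences, *Stochastic Process. Appl.* 142 (2021), 432–461; arXiv:2011.09948.
2. J. M. Harrison and L. A. Shepp, On skew Brownian motion, *Ann. Probab.* 9 (1981), 309–313.
3. D. Szász and A. Telcs, Random walk in an inhomogeneous medium with local impurities, *J. Stat. Phys.* 26 (1981), 527–537.
4. C. Dong, A. Iksanov and A. Pilipenko, On multidimensional locally perturbed standard random walks, arXiv:2312.15806.
5. F. Spitzer, *Principles of Random Walk*, 2nd ed., Springer, 1976.
6. S. C. Port and C. J. Stone, Potential theory of random walks on Abelian groups, *Acta Math.* 122 (1969), 19–114.
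7. D. Siegmund, Corrected diffusion approximations in certain random walk problems, *Adv. Appl. Probab.* 11 (1979), 701–719.
8. W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed., Wiley, 1971.
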